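\documentclass[11pt]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Sensitivity and maximal pattern entropy]{A short proof of Li's theorem on sensitivity and maximal pattern entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jian Li proved that an ergodic system is measure-theoretically $n$-sensitive if and only if its maximal pattern entropy is at least $\log n$. We give a short proof from the definitions, using only the ergodic theorem, basic properties of Shannon entropy, and weak convergence in $L^2$. The proof needs no Kronecker factor, spectral theory or disintegration of measures. The theorem of Pickel and Walters that the maximal pattern entropy is infinite or the logarithm of an integer, an input to the original proof, comes out as a corollary.
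\end{abstract}
\maketitle

\section{Introduction}

Throughout, $T$ is an ergodic measure-preserving transformation of a Lebesgue probability space $(X,\calB,\mu)$. We do not assume that $T$ is invertible. All partitions are finite and measurable, and $\xi(x)$ denotes the atom of $\xi$ containing $x$. For a finite set $F\subset\Z_+=\{0,1,2,\dots\}$ put $\xi^F=\bigvee_{t\in F}T^{-t}\xi$, with $\xi^\emptyset=\{X\}$. The \emph{maximal pattern entropy} of Huang and Ye \cite{HY} is defined by
\[
h^*(T,\xi)=\lim_{m\to\infty}\frac1m\sup_{|F|=m}H(\xi^F),
\qquad
h^*(T)=\sup_\xi h^*(T,\xi),
\]
where $H$ is Shannon entropy with respect to $\mu$. The limit exists by subadditivity.

For $n\ge2$ and $x_1,\dots,x_n\in X$, let
\[
S_\xi(x_1,\dots,x_n)=\{t\in\Z_+ : T^tx_1,\dots,T^tx_n\text{ lie in $n$ different atoms of }\xi\}.
\]
Following Li \cite{Li}, call $\xi$ \emph{$n$-sensitive} if there is $\delta>0$ such that every set of positive measure contains points $x_1,\dots,x_n$ for which $S_\xi(x_1,\dots,x_n)$ has lower density greater than $\delta$. Such points are necessarily distinct. Call $\xi$ \emph{weakly $n$-sensitive} if the same holds with upper density. The system is (weakly) $n$-sensitive if it has a (weakly) $n$-sensitive partition.

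\begin{thm}[{Li \cite[Theorem 1.1]{Li}}]\label{thm:li}
An ergodic system is
\begin{enumerate}
\item not $2$-sensitive if and only if $h^*(T)=0$;
\item $n$-sensitive but not $(n+1)$-sensitive, where $n\ge2$, if and only if $h^*(T)=\log n$;
\item $n$-sensitive for every $n\ge2$ if and only if $h^*(T)=\infty$.
\end{enumerate}
\end{thm}

\subsection*{Previous proofs}
Li's proof, written for invertible $T$, uses Rohlin's theorem to represent $T$ as a skew product over its Kronecker factor. Its key input is the theorem of Pickel \cite{Pi} and Walters (unpublished) that $h^*(T)$ is the logarithm of the number of points in the fibre. It also uses Kushnirenko's characterization of discrete spectrum \cite{Ku}, the Halmos--von Neumann theorem, an entropy formula from \cite{HY}, an intersection lemma of Gillis, and a metric reformulation of sensitivity.

A second route goes through tuples. Li, Liu, Tu and Yu \cite{LLTY} showed that sequence entropy tuples and mean sensitive tuples coincide for an ergodic measure. Garc\'ia-Ramos and Mu\~noz-L\'opez \cite{GM} independently treated pairs, and Liu, Xu and Zhang \cite{LXZ} treated amenable groups. The result for tuples gives Theorem~\ref{thm:li} on a topological model, when combined with the description of $h^*(T)$ by tuples in \cite{HY}. The proofs in \cite{LLTY,LXZ} use the algebraic structure of the Kronecker factor $\mathcal K$, disintegration over it, and the formula $h^*(T,\xi)=H(\xi\mid\mathcal K)$ of Huang, Maass and Ye \cite{HMY}.

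For the zero entropy case, see also Garc\'ia-Ramos \cite{GR} and the recent paper of Li, Yu and Zhong \cite{LYZ}, which characterizes $h^*(T,\xi)=0$ by precompactness and by mean equicontinuity.

\subsection*{What is new}
Our contribution is a direct proof of the following equivalence. It uses none of the results just listed.

\begin{thm}\label{thm:main}
For an ergodic system and an integer $n\ge2$, the following are equivalent:
\begin{enumerate}
\item[(a)] $h^*(T)>\log(n-1)$;
\item[(b)] $T$ is $n$-sensitive;
\item[(c)] $T$ is weakly $n$-sensitive;
\item[(d)] $h^*(T)\ge\log n$.
\end{enumerate}
\end{thm}

The implications (b)$\Rightarrow$(c) and (d)$\Rightarrow$(a) are trivial. We prove (a)$\Rightarrow$(b) in Section~\ref{sec:count} by counting words, and (c)$\Rightarrow$(d) in Section~\ref{sec:kernel} by averaging.

Theorem~\ref{thm:main} says that $T$ is $n$-sensitive exactly when $h^*(T)\ge\log n$. Applied to $n+1$, where $n\ge1$, it says that $T$ fails to be $(n+1)$-sensitive exactly when $h^*(T)\le\log n$. These two statements give all three parts of Theorem~\ref{thm:li}.

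Two other known results follow with no further work. The equivalence of (b) and (c) is \cite[Theorem 4.2]{Li}. The implication (a)$\Rightarrow$(d) shows that $h^*(T)\in\{0,\log2,\log3,\dots\}\cup\{\infty\}$, which is the numerical part of the Pickel--Walters theorem.

\subsection*{Tools}
Besides basic measure theory, we use only the following textbook facts (see \cite{Wa} for the first two and \cite{Br} for the third).
\begin{itemize}
\item \emph{Entropy.} We have $H(\xi\vee\eta)=H(\eta)+H(\xi\mid\eta)$. Refining $\eta$ does not increase $H(\xi\mid\eta)$. A partition with $r$ atoms has entropy at most $\log r$.
\item \emph{The ergodic theorem.} In any probability-preserving system, the ergodic averages of a bounded function converge, almost everywhere and in $L^2$, to its orthogonal projection onto the invariant functions. In an ergodic system this limit is the integral of the function.
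\item \emph{Weak convergence.} A bounded sequence in $L^2$ has a weakly convergent subsequence. The weak limit is a norm limit of finite convex combinations of terms of the sequence (Mazur's lemma).
\end{itemize}
The only property of Lebesgue spaces that we use is that $L^1(\mu)$ is separable.

\subsection*{Borrowed ideas}
Choosing times one by one to keep a conditional entropy large goes back to Kushnirenko \cite{Ku}; see also \cite{HMY,LYZ}. Taking the $n$ points on a single orbit, as at the end of Section~\ref{sec:count}, is Li's idea \cite{Li}. Invariant functions on $X\times X$ are a classical source of almost periodicity in the theory of weak mixing; see \cite{Fu}.

\section{A greedy choice of times}

\begin{lem}\label{lem:greedy}
Let $\xi$ be a partition and let $c>0$.
\begin{enumerate}
\item[(i)] If $h^*(T,\xi)>c$, there is an infinite set $G\subset\Z_+$ such that $H(\xi^F)\ge c|F|$ for all finite $F\subset G$.
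\item[(ii)] If $h^*(T,\xi)<c$, there is a partition $\alpha$ such that $H(T^{-t}\xi\mid\alpha)\le c$ for all $t\in\Z_+$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $t_1,t_2,\dots\in\Z_+$, for as long as possible, so that
\[
H\bigl(T^{-t_j}\xi\bigm|\xi^{\{t_1,\dots,t_{j-1}\}}\bigr)>c.
\]
These times are distinct because $c>0$.

If the process never stops, let $G=\{t_1,t_2,\dots\}$. For finite $F\subset G$, expand $H(\xi^F)$ by the chain rule, in the order in which the times were chosen. Each term exceeds $c$, since it is conditioned on only some of the earlier times. Hence $H(\xi^F)\ge c|F|$, and so $h^*(T,\xi)\ge c$.

If the process stops after $j\ge0$ steps, then $\alpha=\xi^{\{t_1,\dots,t_j\}}$ satisfies $H(T^{-t}\xi\mid\alpha)\le c$ for all $t$. Hence $H(\xi^F)\le H(\alpha)+c|F|$ for all finite $F\subset\Z_+$, and so $h^*(T,\xi)\le c$.

Thus the first alternative occurs in case (i), and the second in case (ii).
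\end{proof}

\section{From entropy to sensitivity}\label{sec:count}

\begin{prop}\label{prop:count}
If $h^*(T,\xi)>\log(n-1)$, then $\xi$ is $n$-sensitive.
\end{prop}

\begin{proof}
Let $r\ge2$ be the number of atoms of $\xi$. Fix $c$ with $\log(n-1)<c<h^*(T,\xi)$, take $G$ from Lemma~\ref{lem:greedy}(i), and fix an integer $m$ with
\begin{equation}\label{eq:m}
cm\ge 1+r\log2+m\log(n-1).
\end{equation}

Let $\mu(A)>0$. Choose a finite $G'\subset G$ with $|G'|\,\mu(A)\ge m$. The function $\sum_{t\in G'}\one_A\circ T^t$ has integral at least $m$, so it is at least $m$ on a set of positive measure. Hence there is $F\subset G'$ with $|F|=m$ such that $B=\bigcap_{t\in F}T^{-t}A$ has positive measure.

Let $R(z)=\{\xi(T^tz):t\in F\}$ be the set of atoms visited by $z$ at the times in $F$, and let $V=\{z:|R(z)|\ge n\}$. The partition $\rho$ of $X$ according to the value of $R$ has at most $2^r$ atoms, and $\rho(z)$ meets at most $|R(z)|^m$ atoms of $\xi^F$. Therefore
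\[
cm\le H(\xi^F)\le H(\rho)+H(\xi^F\mid\rho)\le r\log2+m\log(n-1)+\mu(V)\,m\log r.
\]
By \eqref{eq:m}, $\mu(V)\ge1/(m\log r)$. Since $|F^n|=m^n$, there is $(s_1,\dots,s_n)\in F^n$ for which the set
\[
W=\{z: T^{s_1}z,\dots,T^{s_n}z\text{ lie in $n$ different atoms of }\xi\}
\]
has measure at least $1/(m^{n+1}\log r)$. This bound does not depend on $A$.

By the ergodic theorem, some $z\in B$ visits $W$ with frequency $\mu(W)$. The points $x_i=T^{s_i}z$ lie in $A$, and $S_\xi(x_1,\dots,x_n)=\{t:T^tz\in W\}$ has density $\mu(W)$. So any positive $\delta<1/(m^{n+1}\log r)$ works.
\end{proof}

\section{From sensitivity to entropy}\label{sec:kernel}

By a \emph{kernel} we mean a bounded $\calB\otimes\calB$-measurable function $k\colon X\times X\to[0,\infty)$ such that
\[
k(Tx,Ty)=k(x,y)\ \text{ for all }x,y,
\qquad
\int k(x,y)\,d\mu(y)\le1\ \text{ for all }x.
\]
Convex combinations of kernels are kernels. For a partition $\eta$, put
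\[
k_\eta(x)=\int_{\eta(x)}k(x,y)\,d\mu(y)\in[0,1].
\]
This is the mass that $k(x,\cdot)$ gives to the atom containing $x$. It is linear in $k$, and it does not increase when $\eta$ is refined. The invariance of $\mu$ and $k$ gives
\begin{equation}\label{eq:shift}
k_\eta(T^tx)=\int\one_{\eta(T^tx)}(T^ty)\,k(T^tx,T^ty)\,d\mu(y)=k_{T^{-t}\eta}(x).
\end{equation}

\begin{prop}\label{prop:kernel}
If $T$ is weakly $n$-sensitive, then $h^*(T)\ge\log n$.
\end{prop}

\begin{proof}
Let $\xi$ be weakly $n$-sensitive with constant $\delta$. Suppose that $h^*(T)<c<\log n$ for some $c$. Put $\theta=e^{-c}>1/n$, and fix $\eps>0$ with
\begin{equation}\label{eq:eps}
2n\eps<(n\theta-1)\delta.
\end{equation}
We shall find a kernel for which $k_\xi\ge\theta$ up to a small error. The contradiction will be that $n$ disjoint sets cannot each have mass $\theta$.

\medskip\noindent
\textbf{Step 1.} \emph{For every partition $\eta$ there is a kernel $k$ with $\int k_\eta\,d\mu\ge\theta$.}

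Since $h^*(T,\eta)<c$, Lemma~\ref{lem:greedy}(ii) gives a partition $\alpha$ with $H(T^{-t}\eta\mid\alpha)\le c$ for all $t$. Omitting null atoms $Q$ from all sums, define
\[
a(x,y)=\sum_{Q\in\alpha}\frac{\one_Q(x)\one_Q(y)}{\mu(Q)},
\qquad
b(x,y)=\sum_{P\in\eta}\one_P(x)\one_P(y).
\]
Write $Uf=f\circ(T\times T)$, and let $\langle\cdot,\cdot\rangle$ be the inner product of $L^2(\mu\times\mu)$. Jensen's inequality, with weights $\mu(Q\cap T^{-t}P)$, gives
\begin{equation}\label{eq:jensen}
\langle a,U^tb\rangle=\sum_{Q\in\alpha,\,P\in\eta}\mu(Q\cap T^{-t}P)\,\mu(T^{-t}P\mid Q)\ge e^{-H(T^{-t}\eta\mid\alpha)}\ge\theta.
\end{equation}

Define $k=\liminf_{N}\frac1N\sum_{t=0}^{N-1}U^ta$ pointwise. Since $a$ is bounded, $k$ is bounded and $Uk=k$ everywhere. Since $\int a(T^tx,T^ty)\,d\mu(y)\le1$ for all $x$ and $t$, Fatou's lemma shows that $k$ is a kernel.

Let $\Pi$ be the orthogonal projection of $L^2(\mu\times\mu)$ onto the $U$-invariant functions. By the ergodic theorem for $T\times T$ (which need not be ergodic) and \eqref{eq:jensen},
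\[
\int k_\eta\,d\mu=\langle k,b\rangle=\langle\Pi a,b\rangle=\langle a,\Pi b\rangle=\lim_{N\to\infty}\frac1N\sum_{t=0}^{N-1}\langle a,U^tb\rangle\ge\theta.
\]

\medskip\noindent
\textbf{Step 2.} \emph{There is a kernel $k$ such that $u=\max(\theta-k_\xi,0)$ satisfies $\int u\,d\mu<\eps$.}

For each $L\ge1$, apply Step 1 to $\eta=\xi^{\{0,\dots,L-1\}}$ to get a kernel $k^{(L)}$. Put $v_L=k^{(L)}_\eta$ and $w_L=k^{(L)}_\xi$. Then $0\le v_L\le1$ and $\int v_L\,d\mu\ge\theta$. For $0\le t<L$ the partition $\eta$ refines $T^{-t}\xi$, so \eqref{eq:shift} gives $w_L\circ T^t\ge v_L$.

Let $E\in\calB$, and put $f_L=\frac1L\sum_{t=0}^{L-1}\one_E\circ T^t$. Then
\begin{align*}
\int_Ew_L\,d\mu&=\frac1L\sum_{t=0}^{L-1}\int(\one_E\circ T^t)(w_L\circ T^t)\,d\mu\\
&\ge\int f_L\,v_L\,d\mu\ \ge\ \theta\mu(E)-\|f_L-\mu(E)\|_1.
\end{align*}
The last norm tends to $0$ as $L\to\infty$, because $T$ is ergodic.

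Let $w$ be a weak limit in $L^2(\mu)$ of a subsequence of $(w_L)$. Then $\int_Ew\,d\mu\ge\theta\mu(E)$ for every $E\in\calB$, so $w\ge\theta$ almost everywhere. By Mazur's lemma, some finite convex combination $k$ of the kernels $k^{(L)}$ satisfies $\|k_\xi-w\|_2<\eps$. Since $u\le|w-k_\xi|$ almost everywhere, this kernel is as required.

\medskip\noindent
\textbf{Step 3.} \emph{The contradiction.}

Take $k$ and $u$ from Step 2. Since $L^1(\mu)$ is separable, its subset $\{k(x,\cdot):x\in X\}$ has a countable dense subset. So for some member $g$ of this subset, the set
\[
A=\{x:\|k(x,\cdot)-g\|_1<\eps\}
\]
has positive measure. (It is measurable by Fubini's theorem.) Note that $g\ge0$ and $\int g\,d\mu\le1$. Remove a null set from $A$ so that the ergodic averages of $u$ converge to $\int u\,d\mu$ at every point of $A$.

By weak $n$-sensitivity, there are $x_1,\dots,x_n\in A$ such that $S=S_\xi(x_1,\dots,x_n)$ has upper density greater than $\delta$. If $t\in S$, the atoms $C_i=(T^{-t}\xi)(x_i)$ are pairwise disjoint. Hence, by \eqref{eq:shift},
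\[
\sum_{i=1}^nk_\xi(T^tx_i)=\sum_{i=1}^n\int_{C_i}k(x_i,y)\,d\mu(y)\le\sum_{i=1}^n\Bigl(\int_{C_i}g\,d\mu+\eps\Bigr)\le1+n\eps.
\]
Since $\theta\le k_\xi+u$ and $u\ge0$, it follows that
\[
(n\theta-1)\,\one_S(t)\le n\eps+\sum_{i=1}^nu(T^tx_i)\qquad\text{for all }t\in\Z_+.
\]
Average over $0\le t<N$ and take the upper limit as $N\to\infty$. This gives $(n\theta-1)\delta\le n\eps+n\int u\,d\mu<2n\eps$, contradicting \eqref{eq:eps}.
\end{proof}

Proposition~\ref{prop:count} gives (a)$\Rightarrow$(b), and Proposition~\ref{prop:kernel} gives (c)$\Rightarrow$(d). This completes the proof of Theorem~\ref{thm:main}, and hence of Theorem~\ref{thm:li}.

\begin{thebibliography}{99}

\bibitem{Br} H.~Brezis, \emph{Functional Analysis, Sobolev Spaces and Partial Differential Equations}, Springer, 2011.

\bibitem{Fu} H.~Furstenberg, \emph{Recurrence in Ergodic Theory and Combinatorial Number Theory}, Princeton University Press, 1981.

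\bibitem{GR} F.~Garc\'ia-Ramos, \emph{Weak forms of topological and measure-theoretical equicontinuity: relationships with discrete spectrum and sequence entropy}, Ergodic Theory Dynam. Systems \textbf{37} (2017), 1211--1237.

\bibitem{GM} F.~Garc\'ia-Ramos and V.~Mu\~noz-L\'opez, \emph{Measure-theoretic sequence entropy pairs and mean sensitivity}, arXiv:2210.15004.

\bibitem{HMY} W.~Huang, A.~Maass and X.~Ye, \emph{Sequence entropy pairs and complexity pairs for a measure}, Ann. Inst. Fourier \textbf{54} (2004), 1005--1028.

\bibitem{HY} W.~Huang and X.~Ye, \emph{Combinatorial lemmas and applications to dynamics}, Adv. Math. \textbf{220} (2009), 1689--1716.

\bibitem{Ku} A.~G. Kushnirenko, \emph{On metric invariants of entropy type}, Russian Math. Surveys \textbf{22} (1967), no.~5, 53--61.

\bibitem{Li} Jian Li, \emph{Measure-theoretic sensitivity via finite partitions}, Nonlinearity \textbf{29} (2016), 2133--2144; arXiv:1606.03649.

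\bibitem{LYZ} Jian Li, T.~Yu and X.~Zhong, \emph{The equivalence of precompactness, zero maximal pattern entropy and bounded mean complexity for finite partitions}, arXiv:2603.19772.

\bibitem{LLTY} Jie Li, C.~Liu, S.~Tu and T.~Yu, \emph{Sequence entropy tuples and mean sensitive tuples}, arXiv:2210.16749.

\bibitem{LXZ} C.~Liu, L.~Xu and S.~Zhang, \emph{Independence, sequence entropy and mean sensitivity for invariant measures}, arXiv:2501.08069.

\bibitem{Pi} B.~S. Pickel, \emph{Some properties of $A$-entropy}, Mat. Zametki \textbf{5} (1969), 327--334.

\bibitem{Wa} P.~Walters, \emph{An Introduction to Ergodic Theory}, Graduate Texts in Mathematics 79, Springer, 1982.

\end{thebibliography}

\end{document}
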